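\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\bS{\mathbb S}
\def\dd{\mathsf d}
\def\ZZ{\mathsf Z}
\def\ba{\mathbf a}
\newcommand{\wick}[1]{{:}#1{:}}

\title{The inertial It\^o drift at every Stokes number: optimal rates, general noise, flows and collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle of mass $\mu$, with state-dependent matrix friction, is driven by a force of correlation time $\e$. For an Ornstein-Uhlenbeck force, Cerrai, Flandoli and Xie proved that its position converges in probability to a diffusion when $\mu,\e\to0$ and $\mu/\e$ has a limit. We show that, with the drift evaluated at $\mu/\e$, the error is of exact order $\sqrt{h\log(1/h)}$, where $h=\mu+\e$, with no relation between the two parameters. For every stationary, rapidly $\beta$-mixing force with all moments we identify the drift and prove the rate $h^{1/2-\eta}$, $\eta>0$, in Wasserstein distance on path space. For smooth coefficients these rates hold, in probability, for the whole flow and its derivatives. In the Ornstein-Uhlenbeck case a cloud of particles has a collision with probability at most $C\exp(-ch/\mu^2)$, and the order of this exponent is attained in a cellular flow.
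\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A light particle in a rapidly fluctuating fluid is usually described by a first-order stochastic equation, whose drift depends on the Stokes number, the ratio of the relaxation time of the particle to the correlation time of the fluid. We determine the accuracy of this description uniformly in the Stokes number, both for one particle and for a cloud of particles.

\medskip
\noindent{\em The model.} For $\mu,\e>0$ we study the system in $\R^d$
\begin{equation}\label{system}
\dot x=v,\qquad \mu\,\dot v=b(x)-\gamma(x)v+\sigma(x)z(t),\qquad x(0)=x_0,\quad v(0)=v_0,
\end{equation}
where $z(t)=\e^{-1/2}\xi(t/\e)$ and $\xi$ is a centered process in $\R^n$. Throughout,
\[h:=\mu+\e\le1 .\]

\noindent{\em Earlier results.} Our starting point is \cite[Theorem 2.2]{CFX}. There $\xi$ is an Ornstein-Uhlenbeck process, $\mu/\e\to\alpha\in[0,\infty]$, and $x$ converges in probability to a diffusion $x^\alpha$ with an additional drift $f_\alpha$, named the inertial It\^o drift. No rate is given, and the cases $\alpha=0$, $0<\alpha<\infty$ and $\alpha=\infty$ have separate proofs.

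For constant friction and $\mu$ a power of $\e$, strong error bounds are due to Pavliotis and Stuart \cite{PS}, who allow infinite-dimensional Gaussian noise. For variable friction and white noise, the limit is found in \cite{HMVW}, strong rates in \cite{BW}, estimates uniform in time in \cite{XZ}, and a central limit theorem in \cite{LXYZ}. Gaussian colored noise with proportional time scales is treated in \cite{LWL}. For non-Gaussian mixing forces, Zhao, Liu and Wang \cite{ZLW} prove convergence in law, as rough paths, when $\mu=\e$ and $\gamma=\sigma=I$. For equations without inertia, Friz and Kifer \cite{FK} obtain a strong approximation with an unspecified positive exponent.

\medskip
\noindent{\em Main results.} We compare $x$ with $x^{\mu/\e}$, with constants that do not depend on $\mu/\e$. For Ornstein-Uhlenbeck noise the error is $O(\sqrt h)$ at fixed times and $O(\sqrt{h\log(1/h)})$ in the uniform norm (Theorem \ref{thOU}). For general mixing noise, $f_\alpha$ is an explicit functional of the covariance, and the error is $O(h^{1/2-\eta})$ under a suitable coupling (Theorem \ref{thMix}). These bounds are optimal among all couplings (Theorem \ref{thLow}), and they extend to the flow $x_0\mapsto x(t)$ in $C^k$ (Theorem \ref{thFlow}). The noise is finite-dimensional, and the error estimates are on a finite time interval.

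\medskip
\noindent{\em Strategy of proof.} Cauchy's formula for $e^{-\gamma(x)t}$ expresses the velocity, up to a term of order one, through filtered noises $Z_\lambda$ that do not depend on the particle. Whatever the ratio $\mu/\e$, they have size $h^{-1/2}$ and decorrelate in time $h$. Together with Gordin's decomposition \cite{Gordin} and the integration by parts of \cite{HMVW,CFX}, this reduces \eqref{system} to an It\^o equation driven by a martingale, with error $\sqrt h$ (Section \ref{sec3}).

For Ornstein-Uhlenbeck noise the martingale is a Brownian motion. In general we couple it with one, together with its iterated sums (Section \ref{sec4}). Dyadic couplings go back to \cite{KMT}; see \cite{BLW} for dependent sums, \cite{DavieKMT} for stochastic equations, and \cite{BK} for the use of Haar coordinates. Our construction uses a velocity field along a Gaussian interpolation, as Bonis \cite{Bonis} does for a single sum, and an expansion in the spirit of \cite{Barbour,Tikh}. The solutions are then compared by Davie's discrete rough path method \cite{Davie}.

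\medskip
\noindent{\em Applications.} The limit flow has no collisions, whereas inertial particles can collide. In Section \ref{sec5} we show that the particles follow a single velocity field as long as $\mu Z_\lambda$ is small. This is a version, valid at every Stokes number, of the slow manifold of \cite{Maxey,HS}. It yields the collision bound $C\exp(-ch/\mu^2)$ (Theorem \ref{thColl}), an activated law of the kind predicted for caustics in the physics literature \cite{WMB,BGM}.

\section{Assumptions and main results}

\begin{Hypothesis}\label{H1}
The maps $b$, $\gamma$, $\sigma$, $D\gamma$ and $D\sigma$ are bounded and Lipschitz continuous on $\R^d$, and $\langle\gamma(x)v,v\rangle\ge\gamma_0|v|^2$ for some $\gamma_0>0$ and all $x,v$.
\end{Hypothesis}

Let $\beta(u)$ be the supremum over $t$ of the total variation distance between the joint law of $(\xi(s))_{s\le t}$ and $(\xi(s))_{s\ge t+u}$ and the product of their laws.

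\begin{Hypothesis}\label{H2}
One of the following holds.
\begin{enumerate}
\item[(a)] $\e\,dz=-Az\,dt+B\,dw$ and $z(0)=0$, where $w$ is a standard Brownian motion and the eigenvalues of $A$ have positive real part.
\item[(b)] $(\xi(t))_{t\in\R}$ is centered, stationary and c\`adl\`ag, $\sup_{t\in[0,1]}|\xi(t)|$ has all moments, and $\beta(u)=O(u^{-k})$ for every $k$.
\end{enumerate}
\end{Hypothesis}

Case (a) is the noise of \cite{CFX}. In case (b) let $R(t)=\E\,\xi(t)\xi(0)^\star$. In case (a) let $R(t)=R(-t)^\star=e^{-At}M$ for $t\ge0$, with $M=\int_0^\infty e^{-As}BB^\star e^{-A^\star s}ds$. In both cases $R$ decays faster than any power. We set $Q=\int_\R R(t)\,dt$, $g=\gamma^{-1}\sigma$ and, for $0\le\alpha<\infty$,
\begin{equation}\label{PK}
\begin{aligned}
P_\alpha&=\int_0^\infty e^{-\gamma s}\sigma\int_{\alpha s}^\infty R(u)^\star\,du\,ds,\\
K_\alpha&=\alpha\int_0^\infty\!\!\int_0^\infty e^{-\gamma s}\sigma R(\alpha(s'-s))\sigma^\star e^{-\gamma^\star s'}ds\,ds'.
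\end{aligned}
\end{equation}
Their limits as $\alpha\to\infty$ are $P_\infty=0$ and $K_\infty=\int_0^\infty e^{-\gamma s}\sigma Q\sigma^\star e^{-\gamma^\star s}ds$. For a matrix-valued map $F$ we write $[DF:P]_i=\sum_{l,k}\partial_lF_{ik}P_{lk}$. The limit equation is
\begin{equation}\label{limit}
dx^\alpha=(\gamma^{-1}b+f_\alpha)(x^\alpha)\,dt+g(x^\alpha)\,dW,\qquad f_\alpha=Dg:P_\alpha+D\gamma^{-1}:K_\alpha,
\end{equation}
with $x^\alpha(0)=x_0$, where $W$ is a Brownian motion of covariance $Q$, possibly degenerate. Its coefficients are bounded and Lipschitz, uniformly in $\alpha$. Splitting the second integral in \eqref{PK} along $s=s'$ gives
\begin{equation}\label{K2}
K_\alpha=\int_0^\infty e^{-\gamma s}(\tilde L_\alpha\sigma^\star+\sigma\tilde L_\alpha^\star)e^{-\gamma^\star s}ds,\qquad \tilde L_\alpha=\int_0^\infty e^{-\gamma u/\alpha}\sigma R(u)^\star du .
\end{equation}
Thus in case (a) we have $P_\alpha=L_\alpha(A^\star)^{-1}$ and $K_\alpha=\alpha N_\alpha$ in the notation of \cite{CFX}, and $f_\alpha$ is the drift found there.

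We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $X\lesssim Y$ for $X\le cY$. Constants may depend on $p$, $T$, $\eta$, the coefficients, the law of $\xi$ and a bound for $|v_0|$. They never depend on $\mu$, $\e$ or $\alpha$, nor, in upper bounds, on $x_0$.

\begin{Theorem}\label{thOU}
Assume Hypotheses \ref{H1} and \ref{H2}(a), and take $W=A^{-1}Bw$. For all $p\ge1$ and $T>0$,
\[
\sup_{t\le T}\|x(t)-x^{\mu/\e}(t)\|_p\lesssim\sqrt h,\qquad
\Big\|\sup_{t\le T}|x(t)-x^{\mu/\e}(t)|\Big\|_p\lesssim\sqrt{h\log(e/h)} .
\]
\end{Theorem}

\begin{Theorem}\label{thMix}
Assume Hypotheses \ref{H1} and \ref{H2}(b), and let $T,\eta>0$. For all $\mu,\e$ there is a coupling of $z$ and $W$, which does not depend on the coefficients or on the initial data, such that for every $p\ge1$
\[
\Big\|\sup_{t\le T}|x(t)-x^{\mu/\e}(t)|\Big\|_p\lesssim h^{1/2-\eta}.
\]
\end{Theorem}

\begin{Theorem}\label{thLow}
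Assume Hypotheses \ref{H1} and \ref{H2}, and $\sigma(x_0)Q\ne0$. For $h$ small, every $\alpha\in[0,\infty]$ and every coupling of $x$ and $x^\alpha$, we have $\sup_{t\le T}\E|x(t)-x^\alpha(t)|\gtrsim\sqrt h$. In case (a) we also have
\[\E\sup_{t\le T}|x(t)-x^\alpha(t)|\gtrsim\sqrt{h\log(1/h)} .\]
In Theorem \ref{thMix} the factor $h^{-\eta}$ cannot in general be replaced by any power of $\log(1/h)$.
\end{Theorem}

Next, let $v_0:\R^d\to\R^d$ be bounded and Lipschitz, and release a particle from every $y\in\R^d$ with velocity $v_0(y)$, all driven by the same noise. We denote their positions by $x(t,y)$, and the flow of \eqref{limit} by $x^\alpha(t,y)$. A quantity is called {\em negligible} if it is $O(h^\nu)$ for every $\nu$.

\begin{Theorem}\label{thFlow}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $b,\gamma,\sigma,v_0$ have bounded derivatives of all orders. Fix $k\ge1$, $T,\eta>0$ and a ball $\mathcal B\subset\R^d$, and put
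\[\mathcal E=\sup_{t\le T}\|x(t,\cdot)-x^{\mu/\e}(t,\cdot)\|_{C^k(\mathcal B)} .\]
There is a coupling of $z$ and $W$ for which $\P(\mathcal E>h^{1/2-\eta})$ is negligible. In case (a) one can take $W=A^{-1}Bw$, and then $\mathcal E/\sqrt{h\log(1/h)}$ is bounded in probability as $h\to0$.
\end{Theorem}

\begin{Theorem}\label{thColl}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\mathcal C_T$ be the event that $x(t,y)=x(t,y')$ for some $t\le T$ and some $y\ne y'$ in $\R^d$. With constants independent of $T$, we have $\P(\mathcal C_T)\le c_k(1+T)(\mu^2/h)^k$ for every $k$, and in case (a)
\[\P(\mathcal C_T)\le C(1+T)\exp(-c\,h/\mu^2).\]
For the cellular flow of Subsection \ref{cell} and $T\ge2h$, also $\P(\mathcal C_T)\ge c\exp(-Ch/\mu^2)$.
\end{Theorem}

\begin{Remark}
By \eqref{PK} and \eqref{K2}, $|\partial_\alpha f_\alpha|\lesssim(1+\alpha)^{-2}$. Hence, by Gronwall's lemma, Theorems \ref{thOU} and \ref{thMix} hold with any $x^\alpha$, $\alpha\in[0,\infty]$, in place of $x^{\mu/\e}$, if we add
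\[\Big|\frac1{1+\alpha}-\frac1{1+\mu/\e}\Big|\]
to the right-hand sides. If Hypothesis \ref{H1} holds only on every ball and $x^\alpha$ does not explode, a cut-off gives the same rates in probability as $h\to0$ and $\mu/\e\to\alpha$. This covers the linear growth allowed in \cite{CFX}.
\end{Remark}

\begin{Remark}
The hypotheses of \cite{CFX} ask only for $\gamma\in C^1$, but the proof there also uses that $D\gamma^{-1}$ is Lipschitz. Some such condition is needed. Take $d=2$, $n=1$, $Q=1$, $b=0$, $\sigma=(1,1)^\star$ and $\gamma^{-1}=\left(\begin{smallmatrix}1&1\\-1&1+\phi(x_2)\end{smallmatrix}\right)$, where $|\phi|\le1/2$ and $\phi(u)=u|u|^{1/2}$ near $0$. For $\alpha=\infty$ we get $dx_2=\phi'(x_2)[K_\infty]_{22}\,dt+\phi(x_2)\,dW$, with $[K_\infty]_{22}>0$. By Feller's test, $0$ is an entrance boundary of $(0,\infty)$. Since $x_2=0$ is also a solution, uniqueness fails.
\end{Remark}

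\section{Preliminaries for the proofs}\label{sec3}

\subsection{A martingale decomposition}

Let $(\F_t)$ be the usual augmentation of the filtration of $w$ in case (a), and of $z$ in case (b). In case (a), $\beta$ decays exponentially: $\xi$ is a Markov process in the range of $M$, where its transition laws are nondegenerate Gaussians with exponentially contracting means. In both cases, Davydov's covariance inequality \cite{Davydov} and duality show that, if $Y$ is a function of $(z(t))_{t\ge s+u}$, then
\begin{equation}\label{mix}
\|\E[Y|\F_s]-\E Y\|_p\le c_{p,k}(1+u/\e)^{-k}\|Y\|_{2p},\qquad p,k\ge2 .
\end{equation}

\begin{Lemma}\label{gordin}
Let $\tau>0$ and let $\Xi$ be a progressively measurable process such that
\begin{equation}\label{decay}
\|\E[\Xi(t)|\F_s]\|_p\le c_p\,(1+(t-s)/\tau)^{-2},\qquad 0\le s\le t,\quad p\ge2 .
\end{equation}
Put $\psi(t)=\int_t^\infty\E[\Xi(u)|\F_t]\,du$. Then $\mathcal M(t)=\int_0^t\Xi\,du+\psi(t)-\psi(0)$ is a martingale and, for the c\`adl\`ag versions,
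\[
\big\|[\mathcal M]_t-[\mathcal M]_s\big\|_p^{1/2}+\Big\|\sup_{[s,t]}|\psi|\Big\|_p\lesssim\sqrt{\tau(t-s+\tau)} .
\]
If $G$ is adapted and absolutely continuous, and $|G|\lesssim1$, then
\begin{equation}\label{average}
\Big\|\sup_{t'\in[s,t]}\Big|\int_s^{t'}G\,\Xi\,du\Big|\Big\|_p\lesssim\sqrt{\tau(t-s+\tau)}+\tau(t-s)\sup_{u\in[s,t]}\|\dot G(u)\|_{2p}.
\end{equation}
\end{Lemma}

\begin{proof}
The martingale property follows from the tower rule, and $\|\psi(t)\|_p\lesssim\tau$. On an interval of length at most $\tau$ the increment of $\mathcal M$ is therefore $O(\tau)$ in every $L^p$. By the inequalities of Doob and Burkholder, on such an interval $\sup|\psi|$ is $O(\tau)$ and the increment of $[\mathcal M]$ is $O(\tau^2)$ in every $L^p$. Covering $[s,t]$ by at most $1+(t-s)/\tau$ such intervals gives the first bound. The second follows from it and from $G\,\Xi\,du=G\,d\mathcal M-d(G\psi)+\dot G\psi\,du$.
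\end{proof}

By \eqref{mix}, the lemma applies to $\Xi=\sqrt\e\,z$ with $\tau=\e$. Hence
\begin{equation}\label{mchi}
z\,dt=dm-d\chi,\qquad\chi(t)=\int_t^\infty\E[z(u)|\F_t]\,du,
\end{equation}
where $m$ is a martingale, $m(0)=0$, and
\begin{equation}\label{mbound}
\big\|[m]_t-[m]_s\big\|_p^{1/2}+\Big\|\sup_{[s,t]}|\chi|\Big\|_p+\Big\|\sup_{t'\in[s,t]}\Big|\int_s^{t'}z\,du\Big|\Big\|_p\lesssim\sqrt{t-s+\e}.
\end{equation}
In case (a), $\chi=\e A^{-1}z$ and $m=A^{-1}Bw$.

\subsection{The fast system and uniform bounds}

The response of the velocity to the noise, at a frozen position $y$, is
\[U(y,t)=\frac1\mu\int_0^te^{-\gamma(y)(t-s)/\mu}\sigma(y)z(s)\,ds .\]
The numerical ranges of the matrices $\gamma(y)$ lie in a fixed compact subset of $\{\operatorname{Re}\lambda\ge\gamma_0\}$. We surround this set by a rectangular contour in $\{\operatorname{Re}\lambda\ge\gamma_0/2\}$, at distance at least $\gamma_0/2$ from it. On the contour the resolvents are uniformly bounded, and
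\begin{equation}\label{cauchy}
U(y,t)=\frac1{2\pi i}\oint(\lambda-\gamma(y))^{-1}\sigma(y)Z_\lambda(t)\,d\lambda,\qquad Z_\lambda(t)=\frac1\mu\int_0^te^{-\lambda(t-s)/\mu}z(s)\,ds .
\end{equation}
Thus $|U|$, $|DU|$ and the Lipschitz constant of $DU$ are at most $c\,\ZZ(t)$, where $\ZZ(t)=\oint|Z_\lambda(t)|\,|d\lambda|$. The residual velocity $r(t)=v(t)-U(x(t),t)$ satisfies
\begin{equation}\label{req}
\mu\,\dot r=-\gamma(x)r+b(x)-\mu\,DU(x,t)\,v,\qquad r(0)=v_0 .
\end{equation}

\begin{Lemma}\label{bounds}
For $p\ge2$, uniformly in $s\ge0$, $t\le T$ and $\lambda$ on the contour,
\[
\Big\|\sup_{[s,s+h]}|Z_\lambda|\Big\|_p+\|v(t)\|_p\lesssim h^{-1/2},\qquad\|r(t)\|_p\lesssim1,\qquad\Big\|\sup_{[0,T]}\mu|r|\Big\|_p\lesssim\sqrt\mu .
\]
\end{Lemma}

\begin{proof}
Let $\Phi(t,s)$ be the propagator of $-\gamma(x(t))/\mu$, so that $|\Phi(t,s)|+\mu|\partial_s\Phi(t,s)|\lesssim e^{-\gamma_0(t-s)/\mu}$. Variation of constants gives $\|v(t)\|_p+\|Z_\lambda(s)\|_p\lesssim\e^{-1/2}$. Also $\sup_{[s,s+h]}|Z_\lambda|\lesssim|Z_\lambda(s)|+\sup_{[s,s+h]}|z|$. This proves the first bound when $\mu\le\e$.

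Let $\mu>\e$ and $I(t)=\int_0^t\sigma(x)z\,ds$. By \eqref{average} and the bound $\|v\|_{2p}\lesssim\e^{-1/2}$, we have $\|I(t)-I(s)\|_p\lesssim\sqrt{t-s+\e}$. Therefore
\[
\int_0^t\Phi(t,s)\,dI(s)=\Phi(t,0)I(t)+\int_0^t\partial_s\Phi(t,s)\,(I(t)-I(s))\,ds
\]
is $O(\sqrt h)$ in $L^p$, and $\|v(t)\|_p\lesssim1+\sqrt h/\mu\lesssim h^{-1/2}$. The same integration by parts and \eqref{mbound} give $\|Z_\lambda(s)\|_p\lesssim h^{-1/2}$ for all $s\ge0$. Started at time $s$, it gives
\[\sup_{[s,s+h]}|Z_\lambda|\lesssim|Z_\lambda(s)|+\frac1\mu\sup_{t\in[s,s+h]}\Big|\int_s^tz\,du\Big|,\]
and the first bound follows from \eqref{mbound}.

The forcing $F=b(x)-\mu DU\,v$ in \eqref{req} now satisfies $\|F(t)\|_p\lesssim1+\mu/h\le2$, so that $\|r(t)\|_p\lesssim1$. By the Cauchy-Schwarz inequality, $\mu|r(t)|\lesssim\mu+\sqrt\mu\,|F|_{L^2(0,T)}$, which gives the last bound.
\end{proof}

A seminorm $X$ of a centered Gaussian process satisfies $\P(X>u)\le2\exp(-cu^2/\|X\|_2^2)$, by Fernique's theorem. In case (a), Lemma \ref{bounds}, \eqref{mbound} and a union bound therefore give, for all $T,u>0$,
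\begin{equation}\label{gauss}
\P\Big(\sup_{[0,T]}\ZZ>u\Big)\le2(1+T/h)e^{-chu^2},\qquad\P\Big(\sup_{[0,T]}|\chi|>u\Big)\le2(1+T/\e)e^{-cu^2/\e}.
\end{equation}

\subsection{Identification of the drift}

From now on $\bar b=\gamma^{-1}b+f_{\mu/\e}$ and $u\otimes v=uv^\star$.

\begin{Proposition}\label{reduce}
Let $\mathcal R^1=\mu\gamma^{-1}(x)v+g(x)\chi$. Then
\begin{equation}\label{reduced}
x(t)+\mathcal R^1(t)=x_0+\int_0^t\bar b(x)\,ds+\int_0^tg(x)\,dm+\mathcal R^2(t),
\end{equation}
where $\sup_{t\le T}\|\mathcal R^1(t)\|_p+\|\sup_{t\le T}|\mathcal R^2(t)|\|_p\lesssim\sqrt h$ for every $p$.
\end{Proposition}

\begin{proof}
The bound on $\mathcal R^1$ follows from Lemma \ref{bounds} and \eqref{mbound}. Since $x$ is $C^1$, \eqref{system} and \eqref{mchi} give
\[
d(x+\mathcal R^1)=\big[\gamma^{-1}b+Dg:(v\otimes\chi)+\mu D\gamma^{-1}:(v\otimes v)\big]dt+g\,dm .
\]
Replacing $v$ by $U(x,t)$ changes the bracket by $O(\sqrt\e+\mu h^{-1/2})=O(\sqrt h)$ in $L^p$. It remains to compare the time integral of $f_{\mu/\e}(x(t))$ with that of $q(x(t),t)$, where
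\[q(y,t)=Dg(y):(U(y,t)\otimes\chi(t))+\mu D\gamma^{-1}(y):(U(y,t)\otimes U(y,t)).\]
For deterministic $y$, let $\bar q(y,t)=\E\,q(y,t)$.

{\em Step 1. The fluctuation.} Let $Y$ be the product of a component of $Z_\lambda$ with a component of $\chi$ or of $\mu Z_{\lambda'}$. We claim that $Y-\E Y$ satisfies \eqref{decay} with $\tau=h$. The moments of $Y$ are bounded, so we may assume $t-s=2u\ge2h$. In $Y(t)$, replace $Z_\lambda(t)$ by $Z_\lambda(t)-e^{-\lambda u/\mu}Z_\lambda(t-u)$, do the same for $\lambda'$, and replace $\chi(t)$ by $\E[\int_t^{t+u}z\,|\F_t]$. The error in $L^p$ is $O(e^{-\gamma_0u/(2\mu)}+(\e/u)^2)$. By the tower rule, the conditioning on $\F_t$ can be dropped when we take $\E$ or $\E[\,\cdot\,|\F_s]$. The resulting variable depends only on the noise after time $s+u$, and its norms are $O(\sqrt{u/h})$. So \eqref{mix} with $k=3$ proves the claim.

By \eqref{cauchy}, $(q-\bar q)(x(t),t)$ is a finite sum of contour integrals of terms $G(x(t))(Y(t)-\E Y(t))$, with $G$ bounded and Lipschitz uniformly in $\lambda,\lambda'$. As $|\frac d{dt}G(x)|\lesssim|v|$, \eqref{average} gives
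\[\Big\|\sup_{t\le T}\Big|\int_0^t(q-\bar q)(x(s),s)\,ds\Big|\Big\|_p\lesssim\sqrt h .\]

{\em Step 2. The mean.} We have $|\E\,z(t)\otimes z(s)-\e^{-1}R((t-s)/\e)|\le\pi(t)\pi(s)$, where $\pi=0$ in case (b) and $\pi(t)=C\e^{-1/2}e^{-ct/\e}$ in case (a). Moreover,
\begin{align*}
\E\,U\otimes\chi&=\int_0^{t/\mu}e^{-\gamma s}\sigma\int_t^\infty\E\,z(t-\mu s)\otimes z(u)\,du\,ds,\\
\mu\,\E\,U\otimes U&=\mu\int_0^{t/\mu}\!\!\int_0^{t/\mu}e^{-\gamma s}\sigma\,\E[z(t-\mu s)\otimes z(t-\mu s')]\,\sigma^\star e^{-\gamma^\star s'}ds\,ds'.
\end{align*}
With the stationary covariance inserted, these are the integrals \eqref{PK} for $\alpha=\mu/\e$, restricted to $s,s'\le t/\mu$. Hence, with $\bar\pi(t)=\mu^{-1}\int_0^te^{-\gamma_0(t-s)/\mu}\pi(s)\,ds$,
\[\sup_y|\bar q(y,t)-f_{\mu/\e}(y)|\lesssim e^{-\gamma_0t/\mu}+\sqrt\e\,\bar\pi(t)+\mu\,\bar\pi(t)^2 .\]
Since $\int_0^\infty\bar\pi\,dt\lesssim\sqrt\e$ and $\mu\bar\pi\lesssim\sqrt\e$, the time integral of the right-hand side is $O(h)$.
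\end{proof}

\section{Estimates of the error}\label{sec4}

\subsection{Case of Ornstein-Uhlenbeck noise}

\begin{proof}[Proof of Theorem \ref{thOU}]
Here $m=W$. Subtract \eqref{limit} from \eqref{reduced} and put $y=x+\mathcal R^1-x^{\mu/\e}$. By Burkholder's inequality, for $p\ge2$,
\[\E\sup_{[0,t]}|y|^p\lesssim h^{p/2}+\int_0^t\big(\E|y(s)|^p+\E|\mathcal R^1(s)|^p\big)ds .\]
Gronwall's lemma gives $\|\sup_{[0,T]}|y|\|_p\lesssim\sqrt h$, and the first estimate follows. For the second, $|\mathcal R^1|\lesssim\mu\ZZ+\mu|r|+|\chi|$. By \eqref{gauss} and Lemma \ref{bounds}, the supremum of this is $O(\sqrt{h\log(e/h)})$ in $L^p$, because $u\log(e/u)$ increases on $(0,1]$.
\end{proof}

\subsection{Case of mixing noise: the coupling}

We assume Hypothesis \ref{H2}(b), fix $\eta\in(0,1/10)$, and let $h$ be small. Let $N$ be the power of two in $[h^{\eta-1},2h^{\eta-1})$, and put
\[\Delta=T/N,\qquad t_k=k\Delta,\qquad L=h^{-\eta}.\]
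We write $X\prec Y$ if $\P(|X|>h^{-\kappa}Y)$ is negligible for each $\kappa>0$, uniformly in the indices involved. For deterministic $Y$ this holds if $\|X\|_p\le c_pY$ for all $p$. Polynomially many such bounds hold simultaneously outside an event of negligible probability.

For $y,y'\in(\R^n)^N$ and $0\le j<k\le N$ we define
\begin{gather*}
S_{jk}(y)=\sum_{j<i\le k}y_i,\qquad\bS_{jk}(y,y')=\sum_{j<i<l\le k}y_i\otimes y'_l,\qquad\bS_{jk}(y)=\bS_{jk}(y,y),\\
\dd(y,y')=\max_{j<k}\Big\{|S_{jk}(y)-S_{jk}(y')|+\frac{|\bS_{jk}(y)-\bS_{jk}(y')|}{\sqrt{k-j}}\Big\}.
\end{gather*}
Let $\bar\zeta_k$ and $\bar G_k$ be the increments of $m$ and $W$ over $[t_{k-1},t_k]$, divided by $\sqrt\Delta$.

\begin{Proposition}\label{couple}
There is a coupling of $z$ and $W$ such that $\dd(\bar\zeta,\bar G)\prec L^2$.
\end{Proposition}

We begin with some reductions. The martingale $m$ has stationary increments, so its covariance is linear in $t$, and by \eqref{mchi} it equals $tQ$. Hence $m$ takes values in the range of $Q$. If $Q=0$ there is nothing to prove. Otherwise we write $Q=\Sigma\Sigma^\star$ with $\Sigma$ injective and apply a left inverse of $\Sigma$ to $z$, keeping the filtration. So we may assume $Q=I$.

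Let $\zeta_k=\Delta^{-1/2}\int_{t_{k-1}}^{t_k}z\,dt$. These variables have bounded moments. Since $\Delta/\e\gtrsim h^{-\eta}$, both $\beta(\Delta/\e)$ and $\|\E[\zeta_k|\F_{t_{k-2}}]\|_p$ are negligible. Burkholder's inequality, applied to even and odd $k$ separately, gives
\begin{equation}\label{MZ}
\|\langle F,\zeta\rangle\|_p\lesssim|F|,\qquad F\in(\R^n)^N .
\end{equation}
The matrix $\Gamma=\E\,\zeta_0\otimes\zeta_1$ is $O(\e/\Delta)$. The sum of $\E\,\zeta_0\otimes\zeta_k$ over $k\in\mathbb Z$ is $I$, and the terms with $|k|\ge2$ have negligible total size. By the contraction principle there is a small matrix $\Theta$ with $(I-\Theta)\Theta^\star=\Gamma$. Extending $W$ to negative times, put
\[G_k=(I-\Theta)\bar G_k+\Theta\bar G_{k-1},\qquad1\le k\le N .\]
Then $\E\,G_k\otimes G_{k+1}=\Gamma$ and $\E\,G_k\otimes G_k=I-\Gamma-\Gamma^\star$. So the covariance of $G$ differs negligibly from that of $\zeta$, and it lies between $I/2$ and $2I$. We shall first couple $\zeta$ with $G$.

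Each scalar coordinate $u$ of $(\R^n)^N$ belongs to a site in $\{1,\dots,N\}$. Let $|f|_q$ be the largest supremum norm of a partial derivative of $f$ of order $q$.

\begin{Lemma}\label{expand}
For every $K\ge2$ there are uniformly bounded numbers $c(u,u_1,\dots,u_q)$, which vanish unless all the sites are within distance $K$ of that of $u$, such that for all smooth $f$
\[
\E\,\zeta_uf(\zeta)=\sum_{q=1}^{K-1}\sum_{u_1,\dots,u_q}c(u,u_1,\dots,u_q)\,\E\,\partial_{u_1}\cdots\partial_{u_q}f(\zeta)+O\Big(|f|_K+\beta(\Delta/\e)^{1/2}\sum_{q<K}|f|_q\Big).
\]
Here $c(u,u_1)=\E\,\zeta_u\zeta_{u_1}$ for equal or adjacent sites, and $c(u,u_1)=0$ otherwise.
\end{Lemma}

\begin{proof}
Let $P$ be a fixed polynomial in the coordinates of $\zeta$ in a window of consecutive sites of fixed length. We prove by induction on $K\ge0$ such an expansion for $\E\,Pf(\zeta)$, with $0\le q<K$, with sites within distance $K$ of the window, and with coefficient $\E P$ for $q=0$. For $K=0$ this is trivial.

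Let $\zeta^\circ$ be $\zeta$ with the window and its two neighboring sites set to zero. By three applications of the definition of $\beta$, the joint law of the window and $\zeta^\circ$ is within $3\beta(\Delta/\e)$ of the product law. Hence $|\E(P-\E P)f(\zeta^\circ)|\lesssim\beta(\Delta/\e)^{1/2}|f|_0$. Expanding $f(\zeta^\circ)$ by Taylor's formula around $\zeta$, we get, up to an admissible error,
\[
\E\,Pf(\zeta)=\E P\;\E f(\zeta)-\sum_{1\le|\nu|<K}\frac1{\nu!}\,\E\big[(P-\E P)(\zeta^\circ-\zeta)^\nu\,\partial^\nu f(\zeta)\big].
\]
We apply the induction hypothesis, of order $K-|\nu|$, to each term of the sum. For $P=\zeta_u$, the coefficients with $q=1$ can be read off from the terms with $|\nu|=1$.
\end{proof}

Let $(\psi_a)$ be the orthonormal Haar basis of $(\R^n)^N$, including the $n$ constant vectors. Each $\psi_a$ is supported in a dyadic interval $I_a$ of length $|a|$, where it has modulus $|a|^{-1/2}$. Given $j<k$, we call $a$ {\em interior} if $\psi_a$ is not constant and $I_a\subset(j,k]$. The other indices with $I_a\cap(j,k]\ne\emptyset$ are {\em boundary} indices, and there are $O(\log N)$ of them. We have $|S_{jk}(\psi_a)|\le|a|^{1/2}$, and $S_{jk}(\psi_a)=0$ unless $a$ is a boundary index.

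Take $\zeta$, $G$ and standard Gaussian variables $\theta_a$, all independent, and define
\[H=L\sum_a|a|^{-1/2}\theta_a\psi_a,\qquad Y_s=\sqrt{1-s}\,\zeta+\sqrt s\,G+H,\qquad0\le s\le1 .\]
The size of a vector $V$ at a point $y$, for the metric $\dd$, is measured by
\[|V|_y=\max_{j<k}\Big\{|S_{jk}(V)|+\frac{|\bS_{jk}(V,y)+\bS_{jk}(y,V)|}{\sqrt{k-j}}\Big\}.\]

\begin{Lemma}\label{velocity}
Let $\nu\ge1$, $s\in(0,1)$ and $\varpi=(s+1/N)^{-1}$. There is a random vector $V$, defined together with a copy of $Y_s$, such that
\begin{equation}\label{Vbound}
\big\|\,|V|_{Y_s}\big\|_p\le c_{\nu,p}\,N^{2/p}(\log N)^{c_\nu}L\varpi,\qquad p\ge2,
\end{equation}
and, for every locally Lipschitz $\Phi$ with $|\Phi|\le1$ and gradient of polynomial growth,
\begin{equation}\label{transport}
\Big|\frac d{ds}\E\,\Phi(Y_s)-\E\langle\nabla\Phi(Y_s),V\rangle\Big|\le c_\nu h^\nu(1-s)^{-1/2}.
\end{equation}
\end{Lemma}

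\begin{proof}
In this proof $\lesssim$ also hides a power of $\log N$ that does not depend on $p$.

{\em Step 1. Construction of $V$.} Let $\Phi^H(y)=\E\,\Phi(y+H)$. A coordinate vector has squared Cameron-Martin norm $\sum_a|a|\psi_a(u)^2/L^2=(1+\log_2N)/L^2$ with respect to $H$. So Gaussian integration by parts gives $|\Phi^H|_q\lesssim L^{-q}$. With all derivatives evaluated at $\sqrt{1-s}\,\zeta+\sqrt s\,G$,
\[
\frac d{ds}\E\,\Phi(Y_s)=\frac12\sum_{u,u'}\E[G_uG_{u'}]\,\E\,\partial_u\partial_{u'}\Phi^H-\frac1{2\sqrt{1-s}}\sum_u\E\,\zeta_u\partial_u\Phi^H .
\]
We apply Lemma \ref{expand} with $K\eta>\nu+2$. The second-order terms cancel up to a negligible error. Within the error allowed in \eqref{transport}, what remains is a sum of terms $\E\,\partial_{u_1}\cdots\partial_{u_q}\Phi^H$, $3\le q\le K$, with bounded coefficients and with sites within distance $2K$ of each other.

We write these derivatives in the Haar basis and order each tuple $\ba=(a_1,\dots,a_q)$ so that $|a_1|\le\dots\le|a_q|$. The coefficient of $\partial_{a_1}\cdots\partial_{a_q}$ is $O(|a_1|\prod_i|a_i|^{-1/2})$, and it vanishes unless the intervals are pairwise within distance $2K$. We keep only such tuples. Given one entry of a tuple, each later entry has $O(\log N)$ possible values.

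Since the covariance of $G$ is at least $I/2$, we can realize $Y_s$ as
\[Y_s=Y^\circ+\sum_a\omega_a|a|^{-1/2}\theta_a\psi_a,\qquad\omega_a^2=L^2+s|a|/2,\]
where $Y^\circ$ is independent of the $\theta_a$ and satisfies \eqref{MZ}. Note that
\begin{equation}\label{omega}
\omega_a\ge1,\qquad\frac1{2\varpi}\le\frac{\omega_a^2}{|a|}\le2L^2,\qquad\|\langle F,Y_s\rangle\|_p\lesssim L|F| .
\end{equation}
Write $\ba'=(a_2,\dots,a_q)$, and let $\wick{\theta_{\ba'}}$ be the Wick product of $\theta_{a_2},\dots,\theta_{a_q}$. Integrating by parts in these $q-1$ variables gives \eqref{transport} with
\begin{equation}\label{coef}
V=\sum_\ba c_\ba\,\wick{\theta_{\ba'}}\,\psi_{a_1},\qquad|c_\ba|\lesssim\frac{|a_1|^{1/2}}{\omega_{a_2}\cdots\omega_{a_q}}\lesssim\varpi|a_1|^{-1/2}.
\end{equation}
The last inequality uses \eqref{omega} and $q\ge3$. We recall that for Wick products of fixed degree
\begin{equation}\label{chaos}
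\Big\|\sum_{\mathbf b}u_{\mathbf b}\,\wick{\theta_{\mathbf b}}\Big\|_p\le c\Big(\sum_{\mathbf b}u_{\mathbf b}^2\Big)^{1/2},
\end{equation}
by orthogonality and hypercontractivity \cite{Janson}. To prove \eqref{Vbound} it suffices to fix $q$ and $j<k$, since the maximum over $j,k$ costs a factor $N^{2/p}$.

{\em Step 2. Boundary terms.} Only tuples with $a_1$ a boundary index contribute to $S_{jk}(V)$. Their number is $\lesssim1$, so $\|S_{jk}(V)\|_p\lesssim\varpi$.

A given entry of $\bS_{jk}(\psi_a,y)+\bS_{jk}(y,\psi_a)$ is a linear form $\langle\Psi_a,y\rangle$, where $\Psi_a$ is supported in $(j,k]$ and is $O(|a|^{1/2})$ at each site. If $a$ is interior, $\Psi_a$ is supported in $I_a$, because $\psi_a$ has sum zero. We must show that
\begin{equation}\label{goal}
\Big\|\sum_\ba c_\ba\,\wick{\theta_{\ba'}}\,\langle\Psi_{a_1},Y_s\rangle\Big\|_p\lesssim L\varpi\sqrt{k-j}.
\end{equation}
Each single term satisfies this bound, by \eqref{omega} and \eqref{coef}. This settles the boundary indices $a_1$.

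{\em Step 3. Interior terms.} Their sum is $\sum_{\ba'}\wick{\theta_{\ba'}}\langle F_{\ba'},Y_s\rangle$, where $F_{\ba'}=\sum_{a_1\text{ interior}}c_\ba\Psi_{a_1}$. Each site lies in $O(\log N)$ of the intervals $I_{a_1}$, and $|\Psi_{a_1}|\lesssim|a_1|$. Therefore
\[\sum_{\ba'}|F_{\ba'}|^2\lesssim\sum_{a_1\text{ interior}}\varpi^2|a_1|\lesssim\varpi^2(k-j).\]
By \eqref{chaos}, used conditionally on $Y^\circ$, and by \eqref{MZ}, the contribution of $Y^\circ$ satisfies \eqref{goal}. For the rest of $Y_s$ we use
\[\wick{\theta_{\ba'}}\,\theta_a=\wick{\theta_{\ba'}\theta_a}+\sum_{i=2}^q\mathbf 1_{\{a=a_i\}}\,\wick{\theta_{\ba'\setminus a_i}} .\]
The contribution of the first term satisfies \eqref{goal}, by \eqref{chaos}, \eqref{omega} and Parseval's identity.

Fix $i$, and let $\mathbf b=\ba'\setminus a_i$. This tuple is not empty, as $q\ge3$; let $b_1$ be its first entry. Since $|\langle\Psi_{a_1},\psi_{a_i}\rangle|\lesssim|a_1|^{3/2}|a_i|^{-1/2}$, the first bound in \eqref{coef} shows that the coefficient of $\wick{\theta_{\mathbf b}}$ is at most
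\[
\sum_{a_1,a_i}|c_\ba|\,|\langle\Psi_{a_1},\psi_{a_i}\rangle|\,\frac{\omega_{a_i}}{|a_i|^{1/2}}\lesssim\sum_{a_1,a_i}\frac{|a_1|}{\omega_{b_1}}\lesssim\frac{n(b_1)}{\omega_{b_1}} .
\]
Here $n(a)$ is the number of sites of $(j,k]$ within distance $2K+|a|$ of $I_a$. We have $n(a)\lesssim|a|$ and $\sum_an(a)\lesssim k-j$. By \eqref{omega}, the sum of the squares of these coefficients is
\[\lesssim\sum_a\frac{n(a)^2}{\omega_a^2}\lesssim\varpi\sum_an(a)\lesssim\varpi(k-j).\]
As $\varpi\ge1/2$, \eqref{chaos} completes the proof of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{couple}]
{\em Step 1. Coupling of $Y_0$ and $Y_1$.} Let $F$ be a nonempty closed set, and let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[\Phi_s(y)=\phi\big(\dd(y,F)-L^2\log(1+Ns)\big).\]
For almost every $y$ we have $|\langle\nabla\dd(y,F),V\rangle|\le|V|_y$ for all $V$, and $Y_s$ has a density. The derivative of $\log(1+Ns)$ is $\varpi$. So Lemma \ref{velocity} gives
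\[\frac d{ds}\E\,\Phi_s(Y_s)\ge-c\,\E\big(|V|_{Y_s}-L^2\varpi\big)_+-c_\nu h^\nu(1-s)^{-1/2}.\]
The expectation on the right is negligible, by \eqref{Vbound} with $p$ large. Integrating in $s$, we obtain
\[\P(Y_0\in F)\le\P(\dd(Y_1,F)\le\rho)+\varepsilon,\qquad\rho=1+L^2\log(1+N),\]
with $\varepsilon$ negligible and independent of $F$. By Strassen's theorem \cite{Strassen}, this inequality for all closed $F$ yields a coupling with $\P(\dd(Y_0,Y_1)>\rho)\le\varepsilon$. Using regular conditional laws, we extend it to a coupling of $(z,H)$ and $(W,H')$, where $Y_0=\zeta+H$ and $Y_1=G+H'$.

{\em Step 2. Removal of $H$.} The Gaussian variable $S_{jk}(H)$ has variance $O(L^2\log N)$, so $S_{jk}(H)\prec L$. Conditioning on $H$ and using \eqref{MZ}, we see that $\bS_{jk}(H,\zeta)$ and $\bS_{jk}(\zeta,H)$ are $\prec L\sqrt{k-j}$. If $\tilde H$ is an independent copy of $H$, the variance of $\bS_{jk}(H)$ is at most $2\,\E|\bS_{jk}(H,\tilde H)|^2\lesssim L^4(k-j)\log N$. By hypercontractivity,
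\[\bS_{jk}(\zeta+H)-\bS_{jk}(\zeta)-\E\,\bS_{jk}(H)\prec L^2\sqrt{k-j}.\]
The same holds for $G$ and $H'$, with the same expectation. Hence $\dd(\zeta,G)\prec L^2$.

{\em Step 3. Passage to the martingales.} With $\chi_k=\chi(t_k)/\sqrt\Delta$ we have $\zeta_k=\bar\zeta_k-\chi_k+\chi_{k-1}$. Thus $S_{jk}(\zeta)-S_{jk}(\bar\zeta)\prec1$, and summation by parts gives
\[
\bS_{jk}(\zeta)-\bS_{jk}(\bar\zeta)=\sum_{j<l\le k}(\chi_j-\chi_{l-1})\otimes\bar\zeta_l-S_{jk}(\zeta)\otimes\chi_k+\sum_{j<l\le k}\zeta_l\otimes\chi_l .
\]
The first sum is a martingale. By \eqref{mix}, $\chi_l-\E[\zeta_{l+1}|\F_{t_l}]$ is negligible in every $L^p$, and hence so is $\E[\zeta_l\otimes\chi_l|\F_{t_{l-2}}]-\Gamma$. Burkholder's inequality, used as for \eqref{MZ}, yields
\[\bS_{jk}(\zeta)-\bS_{jk}(\bar\zeta)-(k-j)\Gamma\prec\sqrt{k-j}.\]
The same argument applies to $G$ and $\bar G$, with $\chi_l=\Theta\bar G_l$, since $\E\,G_l\otimes\Theta\bar G_l=\Gamma$. The terms $(k-j)\Gamma$ cancel, and $\dd(\bar\zeta,\bar G)\prec L^2$.
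\end{proof}

\subsection{Case of mixing noise: comparison of the solutions}

\begin{proof}[Proof of Theorem \ref{thMix}]
We use the coupling of Proposition \ref{couple} and show that
\begin{equation}\label{whp}
\sup_{t\le T}|x(t)-x^{\mu/\e}(t)|\prec h^{1/2-4\eta}.
\end{equation}
By Lemma \ref{bounds}, the left-hand side is $O(h^{-1/2})$ in every $L^p$. So \eqref{whp} implies the theorem, after renaming $\eta$. The coupling is not adapted. For this reason we derive bounds for each process in its own filtration and then combine them pathwise.

{\em Step 1. Discrete equations.} Put $\delta=h^{1/2-3\eta}$, $\ell_{jk}=t_k-t_j$ and $y_k=x(t_k)$. For any sequence we write $y_{jk}=y_k-y_j$. Let $S_{jk}=\sqrt\Delta\,S_{jk}(\bar\zeta)$ and $\bS_{jk}=\Delta\,\bS_{jk}(\bar\zeta)$, and define $S',\bS'$ in the same way from $\bar G$. Proposition \ref{couple} gives
\[S_{jk}-S'_{jk}\prec\delta,\qquad\bS_{jk}-\bS'_{jk}\prec\delta\sqrt{\ell_{jk}} .\]
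The oscillation of $x$ on $[t_k,t_{k+1}]$ is $O(\Delta h^{-1/2})=O(\delta)$ in every $L^p$. Hence \eqref{reduced} and \eqref{mbound} give $\|y_{jk}\|_p\lesssim\sqrt{\ell_{jk}}$ and
\[y_{k+1}=y_k+\bar b(y_k)\Delta+g(y_k)S_{k,k+1}+e_{k+1}-e_k,\]
with an adapted sequence such that $\|e_k\|_p\lesssim\delta$. Define
\[\mathbb I_{jk}=\sum_{j\le i<k}e_{ji}\otimes S_{i,i+1},\qquad\varrho_{jk}=y_{jk}-g(y_j)S_{jk}-e_{jk}.\]
By Burkholder's inequality,
\begin{equation}\label{apriori}
|S_{jk}|+|y_{jk}|\prec\sqrt{\ell_{jk}},\qquad|\bS_{jk}|+|\varrho_{jk}|\prec\ell_{jk},\qquad\mathbb I_{jk}\prec\delta\sqrt{\ell_{jk}} .
\end{equation}

Let $\phi_{jk}$ be the flow of the Euler scheme $y'_{k+1}=y'_k+\bar b(y'_k)\Delta+g(y'_k)S'_{k,k+1}$. Let $\mathcal N$ be the set of points of $x_0+\delta\mathbb Z^d$ within distance $1/h$ of $x_0$. The bounds \eqref{apriori} hold for the primed quantities, with $e'=0$, simultaneously for all starting times and all starting points in $\mathcal N$. Also $\|\phi_{jk}(y)-\phi_{jk}(\bar y)\|_p\lesssim|y-\bar y|$, by Gronwall's lemma. By independence of the increments of $W$, this gives
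\begin{equation}\label{lipflow}
\phi_{ik}(y)-\phi_{jk}(\bar y)\prec|\phi_{ij}(y)-\bar y|,
\end{equation}
simultaneously for $y,\bar y\in\mathcal N$ and $i\le j\le k$.

{\em Step 2. Short intervals.} Consider a block of indices covering a time at most $h^\eta$. At its left end, start $y'$ from the point of $\mathcal N$ nearest to $y$; their distance is $\prec\delta$. With maxima over the block, let
\[X_1=\max_k|y_k-y'_k|,\qquad X_2=\max_{j<k}|\varrho_{jk}-\varrho'_{jk}|/\sqrt{\ell_{jk}} .\]
We claim that $X_1\prec\delta$. Put $\Xi_{jk}=g(y_j)S_{jk}+Dg(y_j):(g(y_j)\bS_{jk}+\mathbb I_{jk})$, so that $\Xi_{k,k+1}=g(y_k)S_{k,k+1}$. Let $g_2(y)$ be the linear map $\bS\mapsto Dg(y):(g(y)\bS)$, and let $\mathcal T_{jk}=g(y_k)-g(y_j)-Dg(y_j)y_{jk}$. For $j<k<l$ we have $\bS_{jl}=\bS_{jk}+\bS_{kl}+S_{jk}\otimes S_{kl}$ and $\mathbb I_{jl}=\mathbb I_{jk}+\mathbb I_{kl}+e_{jk}\otimes S_{kl}$. Hence
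\[
\Xi_{jk}+\Xi_{kl}-\Xi_{jl}=\big(\mathcal T_{jk}+Dg(y_j)\varrho_{jk}\big)S_{kl}+\big(g_2(y_k)-g_2(y_j)\big)\bS_{kl}+\big(Dg(y_k)-Dg(y_j)\big):\mathbb I_{kl}.
\]
Since $Dg$ is Lipschitz, $|\mathcal T_{jk}|\lesssim|y_{jk}|^2$ and $|\mathcal T_{jk}-\mathcal T'_{jk}|\lesssim X_1(|y_{jk}|+|y'_{jk}|)$. We subtract the primed identity and use the bounds of Step 1. For $\hat\Xi=\Xi-\Xi'$ this gives
\[\hat\Xi_{jk}+\hat\Xi_{kl}-\hat\Xi_{jl}\prec(X_1+X_2+\delta)\,\ell_{jl}.\]
Repeated bisection of $[j,k]$, through $O(\log N)$ levels, shows that $\sum_{j\le i<k}\hat\Xi_{i,i+1}-\hat\Xi_{jk}\prec(X_1+X_2+\delta)\ell_{jk}$. Now
\[\varrho_{jk}=\sum_{j\le i<k}\bar b(y_i)\Delta+\Big(\sum_{j\le i<k}\Xi_{i,i+1}-\Xi_{jk}\Big)+g_2(y_j)\bS_{jk}+Dg(y_j):\mathbb I_{jk},\]
and so $X_2\prec h^{\eta/2}(X_1+X_2)+\delta$. The definition of $\varrho_{jk}$, with $j$ the left end of the block, gives $X_1\prec\delta+h^{\eta/2}X_2$. We add the two bounds and absorb the terms with $h^{\eta/2}$. This proves the claim.

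{\em Conclusion.} Divide $[0,N]$ into $O(h^{-\eta})$ such blocks, with ends $k_0=0<k_1<\cdots$, and let $p_i\in\mathcal N$ be nearest to $y_{k_i}$, so that $p_0=x_0$. For $k_i\le k\le k_{i+1}$, Step 2 and \eqref{lipflow} give
\[
|y_k-\phi_{0k}(x_0)|\le|y_k-\phi_{k_ik}(p_i)|+\sum_{l<i}|\phi_{k_{l+1}k}(p_{l+1})-\phi_{k_lk}(p_l)|\prec h^{-\eta}\delta .
\]
Finally, $\phi_{0k}(x_0)-x^{\mu/\e}(t_k)\prec\sqrt\Delta$ by the standard strong error bound for the Euler scheme, and the oscillations of $x$ and $x^{\mu/\e}$ between grid points are $\prec\delta$. This proves \eqref{whp}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thLow}]
Let $\kappa\in(0,1]$. By Lemma \ref{bounds}, $\E|x(\kappa h)-x_0|\le C\kappa\sqrt h$. Since $g(x_0)Q\ne0$, we have $\E|x^\alpha(\kappa h)-x_0|\ge c\sqrt{\kappa h}-Ch$. A small fixed $\kappa$ gives the first assertion.

In case (a), let $\mathcal O(y)$ be the largest modulus of the increments of a path $y$ over the first $\lfloor h^{-1/2}\rfloor$ intervals of length $\kappa h$. This functional is $2$-Lipschitz in the uniform norm. From $|v|\le C\ZZ+|r|$, \eqref{gauss} and Lemma \ref{bounds},
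\[\E\,\mathcal O(x)\le C\kappa\sqrt{h\log(1/h)}+Ch^{3/4}.\]
On each of these intervals, the increments of $x^\alpha$ and of $g(x_0)W$ differ by $O(h^{3/4})$ in $L^4$. The increments of $g(x_0)W$ are independent nonzero Gaussian vectors, so
\[\E\,\mathcal O(x^\alpha)\ge c\sqrt{\kappa h\log(1/h)}-Ch^{5/8}.\]
Again we fix $\kappa$ small.

For the last assertion take $d=n=1$, $b=0$, $\gamma=\sigma=1$ and $\mu=\e$. Let $\xi$ be resampled independently at the times of a unit Poisson process, with a symmetric law such that $\log|\xi|$ is standard Gaussian. Hypothesis \ref{H2}(b) holds. With probability tending to one, there is an interval $[t,t+\e]\subset[0,T]$ on which $z$ is constant and $\sqrt\e|z|\ge\exp\sqrt{\log(1/\e)}$. On it,
\[x(t+\e u)-x(t)=\e z\,u+\e(v(t)-z)(1-e^{-u}),\qquad0\le u\le1 .\]
The functions $u$ and $1-e^{-u}$ are linearly independent, so $x$ oscillates there by at least $c\,\e|z|$. The limit is a Brownian motion, whose modulus of continuity at scale $\e$ is of order $\sqrt{\e\log(1/\e)}$. Hence, under every coupling, the expected uniform error is at least $c\sqrt\e\exp\sqrt{\log(1/\e)}$.
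\end{proof}

\section{Applications to clouds of particles}\label{sec5}

\subsection{The particle velocity field}

Let $\Lambda=1+\sup_{[0,T]}\ZZ$. The following lemma is deterministic, and its constants do not depend on $T$.

\begin{Lemma}\label{field}
There is $c_0>0$ such that, if $\mu\Lambda\le c_0$, then $x(t,\cdot)$ is a bi-Lipschitz bijection of $\R^d$ for every $t\le T$. Define $u$ by $u(x(t,y),t)=v(t,y)$. Under the assumptions of Theorem \ref{thFlow}, for each $k$ and after decreasing $c_0$, we have $|D^ju|\le c_j\Lambda$ for $j\le k$.
\end{Lemma}

\begin{proof}
Equation \eqref{req} reads
\begin{equation}\label{req2}
\mu\,\dot r=-(\gamma+\mu DU)\,r+b-\mu\,DU\,U .
\end{equation}
For $c_0$ small, the symmetric part of $\gamma+\mu DU$ is at least $\gamma_0/2$, so $|r|\lesssim1+\mu\Lambda^2\lesssim\Lambda$. Let $\hat x$ and $\hat r$ be the differences of $x$ and $r$ between two distinct particles. Then
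\[\Big|\frac{d\hat x}{dt}\Big|\le c\Lambda|\hat x|+|\hat r|,\qquad\mu\frac d{dt}|\hat r|\le-\frac{\gamma_0}2|\hat r|+c\Lambda|\hat x| .\]
As long as $\hat x\ne0$, the ratio $q=|\hat r|/|\hat x|$ therefore satisfies
\[\mu\,\dot q\le-\frac{\gamma_0}2q+c\Lambda+c\mu\Lambda q+\mu q^2 .\]
Fix $C\ge4c/\gamma_0$ larger than the Lipschitz constant of $v_0$. At $q=C\Lambda$ the right-hand side is at most $C\Lambda(-\gamma_0/4+(c+C)c_0)$, which is negative for $c_0$ small. Hence $q\le C\Lambda$, and $|\hat x(t)|/|\hat x(0)|$ stays between $e^{-(c+C)\Lambda t}$ and $e^{(c+C)\Lambda t}$. In particular $\hat x$ never vanishes. A bi-Lipschitz map of $\R^d$ into itself is onto, by invariance of domain.

In the smooth case, $\bar r=u-U$ is smooth in space and solves \eqref{req2} with $\dot r$ replaced by $(\partial_t+u\cdot\nabla)\bar r$. We have shown that $|\bar r|+|D\bar r|\lesssim\Lambda$. Differentiate the equation $j\ge2$ times in space, and assume that the lower derivatives are $O(\Lambda)$. Along each trajectory,
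\[\mu\frac d{dt}|D^j\bar r|\le(-\gamma_0+c_j\mu\Lambda)|D^j\bar r|+c_j(\Lambda+\mu\Lambda^2),\]
and the bound follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thColl}]
If $\mu>c_0/2$, then $h/\mu^2$ is bounded and there is nothing to prove. Otherwise $\mathcal C_T\subset\{\sup_{[0,T]}\ZZ>c_0/(2\mu)\}$, by Lemma \ref{field}. By Lemma \ref{bounds} this event has probability at most $c_k(1+T/h)(\mu^2/h)^{k+1}$. In case (a), \eqref{gauss} bounds it by $2(1+T/h)\exp(-ch/\mu^2)$. Since $1/h\le h/\mu^2$, the factor $1/h$ is absorbed in both cases.
\end{proof}

\subsection{Collisions in a cellular flow}\label{cell}

We consider the array of vortices studied in \cite[Section 5]{CFX}. Thus $d=2$, $n=1$, $A=B=1$, $b=0$, $\gamma=I$, $v_0=0$ and
\[\sigma(x)=(\sin x_1\sin x_2,\ \cos x_1\cos x_2)^\star .\]

\begin{proof}[Proof of the lower bound in Theorem \ref{thColl}]
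Particles released on the line $x_1=0$ stay on it, and the one released at $y_*=(0,\pi/2)$ stays at rest. The derivative $J(t)=\partial x_2(t,y_*)/\partial y_2$ solves $\mu\ddot J+\dot J=-zJ$, with $J(0)=1$. If $J$ vanishes at some time $t\le h$, it changes sign there. Then a nearby particle on the line crosses $y_*$ before time $2h$, and $\mathcal C_T$ occurs.

Suppose that $J>0$ on $[\e,h]$, an interval of length $\mu$. Let $\tilde J=e^{t/(2\mu)}J$ and $\varphi(t)=\sin(\pi(t-\e)/\mu)$. Since $\tilde J''=(\frac1{4\mu^2}-\frac z\mu)\tilde J$, an integration by parts gives
\[
0\le\int_\e^h\Big(\varphi'-\varphi\frac{\tilde J'}{\tilde J}\Big)^2dt=\frac1\mu\Big(\frac{\pi^2}2+\frac18-\int_\e^hz\varphi^2dt\Big).
\]
Hence $\mathcal C_T$ contains the event $\{\int_\e^hz\varphi^2dt\ge6\}$. For $s,t\ge\e$ we have $\E\,z(s)z(t)\ge(4\e)^{-1}e^{-|t-s|/\e}$. So this centered Gaussian integral has variance at least $c\mu\min(\mu,\e)/\e\ge c\mu^2/h$, and the bound follows.
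\end{proof}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{thFlow}]
We take $\eta<1/(2k+10)$. Estimate \eqref{whp} holds, on one probability space, for every system satisfying Hypothesis \ref{H1}, uniformly in $x_0$ and in bounded $v_0$. In case (a) this follows from Theorem \ref{thOU}.

{\em Step 1. The derivatives solve a system of the same form.} Let $\mathbb A=\R[s]/(s^{k+1})$. For a smooth map $F$ and $\mathbf x=\sum_{j\le k}s^jx^{(j)}\in\mathbb A^d$, let $\hat F(\mathbf x)$ be the Taylor polynomial of degree $k$ of $s\mapsto F(\mathbf x(s))$. Fix $y\in\R^d$, a unit vector $e$ and $\theta\in(0,1]$. The Taylor polynomial of $s\mapsto x(t,y+\theta se)$ solves \eqref{system} in $\mathbb A^d$, with coefficients $\hat b,\hat\gamma,\hat\sigma$ and a bounded initial velocity.

The map $F\mapsto\hat F$ commutes with products, matrix inverses and matrix exponentials, and the differential of $\hat F$ is the $\mathbb A$-linear map $\widehat{DF}$. By \eqref{PK}, $f_\alpha$ is a sum of integrals of terms of the forms
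\[Dg:(e^{-\gamma t}\sigma p\otimes p'),\qquad D\gamma^{-1}:(e^{-\gamma t}\sigma p\otimes e^{-\gamma t'}\sigma p'),\]
with constant vectors $p,p'$. Hence the drift associated with $\hat\gamma,\hat\sigma$ is $\hat f_\alpha$. The limit equation of the extended system is therefore solved by the Taylor polynomial of $s\mapsto x^\alpha(t,y+\theta se)$.

When $x'=(x^{(1)},\dots,x^{(k)})$ vanishes, $\hat\gamma$ acts as $\gamma(x^{(0)})$ on each coefficient. So for a small fixed $\rho>0$ we can cut off the coefficients in the variable $x'$, leaving them unchanged on $\{|x'|\le\rho\}$, in such a way that Hypothesis \ref{H1} holds.

{\em Step 2. A fixed initial point.} The flow $x^\alpha$ is smooth. The suprema over $t\le T$ of $|D^jx^\alpha(t,y)|$, $j\ge1$, and of $|(Dx^\alpha(t,y))^{-1}|$ have bounded moments, uniformly in $y$ and $\alpha$ \cite[Chapter 4]{Kunita}. Take $\theta=h^\eta$. Outside an event of negligible probability, the extended limit process stays in $\{|x'|\le\rho/2\}$. By \eqref{whp} for the cut-off system, the extended inertial process then stays in $\{|x'|<\rho\}$, and the cut-off affects neither process. Using finitely many directions $e$ and polarization, we obtain, uniformly in $y$,
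\begin{equation}\label{jets}
\sup_{t\le T}|D^jx(t,y)-D^jx^{\mu/\e}(t,y)|\prec h^{1/2-(4+k)\eta},\qquad0\le j\le k .
\end{equation}
In particular $J_t=Dx(t,y)$ satisfies $\mathcal J(y):=\sup_{t\le T}(|J_t|+|J_t^{-1}|)\prec1$.

{\em Step 3. All initial points.} By Lemma \ref{bounds}, $\Lambda\prec h^{-1/2}$. So, outside an event of negligible probability, Lemma \ref{field} gives $\dot x=u(x,t)$ with $|D^ju|\le1/h$ for $j\le k+1$. The linearization of this equation has propagator $J_tJ_s^{-1}$. By variation of constants and induction, there is $C_k$ such that
\begin{equation}\label{crude}
\mathcal J(y)\le2/h\quad\Longrightarrow\quad\sup_{t\le T}\Big(|D_y(J_t^{-1})|+\sum_{j=1}^{k+1}|D^jx(t,y)|\Big)\le h^{-C_k}.
\end{equation}
Take a net in $\mathcal B$ of mesh $h^{C_k+1}$. It has polynomially many points, so \eqref{jets} and $\mathcal J\le1/h$ hold at all of them simultaneously. By \eqref{crude} and continuity along the segments issuing from the net, $\mathcal J\le2/h$ on all of $\mathcal B$. By Sobolev embedding, $\sup_{t\le T}\|x^{\mu/\e}(t,\cdot)\|_{C^{k+1}(\mathcal B)}$ has bounded moments. Together with \eqref{crude}, this extends \eqref{jets} from the net to $\mathcal B$. Renaming $\eta$, we get the first assertion.

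{\em Step 4. The rate in case (a).} We use Step 1 with $k+1$ in place of $k$ and with $\theta$ fixed. Let $\Omega_\theta$ be the event that both extended processes stay in $\{|x'|<\rho\}$ for all $t\le T$, all $y\in\mathcal B$ and all $e$. By the first assertion for $k+1$, $\liminf_{h\to0}\P(\Omega_\theta)$ tends to $1$ as $\theta\to0$. Theorem \ref{thOU} for the cut-off system gives, uniformly in $y\in\mathcal B$,
\[\Big\|\mathbf 1_{\Omega_\theta}\sup_{t\le T}|D^jx(t,y)-D^jx^{\mu/\e}(t,y)|\Big\|_p\le c_\theta\sqrt{h\log(e/h)},\qquad j\le k+1 .\]
For $p>d$ we have $W^{k+1,p}(\mathcal B)\subset C^k(\mathcal B)$. Hence $\|\mathbf 1_{\Omega_\theta}\mathcal E\|_p\le c_\theta\sqrt{h\log(e/h)}$, which proves the second assertion.
\end{proof}

\end{document}
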